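\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cu}{\widetilde{u}}
\newcommand{\cv}{\widetilde{v}}
\newcommand{\cD}{\widetilde{D}}
\newcommand{\cT}{\widetilde{T}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\cmE}{\widetilde{\mathcal{E}}}
\newcommand{\cmG}{\widetilde{\mathcal{G}}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A uniform classification of Ovsienko--Redou operators]{A uniform classification of the curved Ovsienko--Redou operators}
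\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case, Lin and Yuan classified the tangential bidifferential operators built from the Laplacian of the Fefferman--Graham ambient space.
We give a short proof of their classification which treats all weights at once and produces a single formula for a basis.
As an application, we compute the dimension of the space of these operators at every order.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A conformal manifold $(M^n,[g])$ determines a cone $\mG$ of metrics, which is a hypersurface in the Fefferman--Graham ambient space $(\cmG,\cg)$~\cite{FG}.
An operator acting on the spaces $\cmE[w]$ of ambient functions of homogeneity $w$ is \defn{tangential} if the restriction of its output to $\mG$ is determined by the restrictions of its inputs.
Graham, Jenne, Mason and Sparling~\cite{GJMS} obtained conformally invariant operators on $M$ from the tangential powers of the ambient Laplacian $\cDelta$.

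The bilinear counterparts of these powers are
\begin{equation*}
 \cT_\alpha(\cu\otimes\cv) := \cDelta^{\alpha_0}\bigl((\cDelta^{\alpha_1}\cu)(\cDelta^{\alpha_2}\cv)\bigr), \qquad \alpha=(\alpha_0,\alpha_1,\alpha_2)\in\bN_0^3 .
\end{equation*}
Write $\lv\alpha\rv:=\alpha_0+\alpha_1+\alpha_2$.
Given a positive integer $k$ and weights $w_1,w_2\in\bR$, an \defn{Ovsienko--Redou operator} is a real linear combination of the $\cT_\alpha$, $\lv\alpha\rv=k$, which is tangential on $\cmE[w_1]\otimes\cmE[w_2]$.
Case, Lin and Yuan~\cite[Theorems~1.1--1.3]{CLY} proved that for $k\leq n/2$ these operators form a space of dimension one, two or three, and they found a basis for every choice of weights.
Their result is the curved counterpart of work of Ovsienko and Redou~\cite{OR} and Clerc~\cite{Clerc1,Clerc2} on the sphere.

Our goal is to prove this classification without dividing the weights into cases.
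To state it in a uniform way, set
\begin{equation*}
 \lambda_0 := 2k-\frac n2-w_1-w_2, \qquad \lambda_1 := w_1+\frac n2, \qquad \lambda_2 := w_2+\frac n2 .
\end{equation*}
Call a set $S\subseteq\{0,1,2\}$ \defn{admissible} if the $\lambda_i$, $i\in S$, are positive integers whose sum is at most $k$.
The empty set is always admissible.
Let $\Gamma^\ast(z)$ be the leading Laurent coefficient of the Gamma function at $z$.
Thus $\Gamma^\ast(-m)=(-1)^m/m!$ for $m\in\bN_0$, and $\Gamma^\ast=\Gamma$ elsewhere.
Define the nonzero real numbers
\begin{equation*}
 c_\alpha := \prod_{i=0}^2 \frac{\Gamma^\ast(\lambda_i-\alpha_i)}{\alpha_i!} .
\end{equation*}

\begin{theorem}
 \label{main}
 Fix a conformal manifold $(M^n,[g])$, $n\geq2$, of any signature, a positive integer $k$, and weights $w_1,w_2\in\bR$.
 As $S$ ranges over the admissible sets which are maximal under inclusion, the operators
 \begin{equation*}
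  \cD_S := \sum_{\substack{\lv\alpha\rv=k \\ \alpha_i\geq\lambda_i \text{ for all } i\in S}} c_\alpha\cT_\alpha
 \end{equation*}
 form a basis for the space of Ovsienko--Redou operators.
 If $k\leq n/2$ or $n$ is odd, then every Ovsienko--Redou operator induces a natural bidifferential operator $D^g$ on $M$, and
 \begin{equation}
  \label{eqn:covariance}
  D^{e^{2\Upsilon}g}(u\otimes v) = e^{(w_1+w_2-2k)\Upsilon}D^g\bigl(e^{-w_1\Upsilon}u\otimes e^{-w_2\Upsilon}v\bigr)
 \end{equation}
 for all $u,v,\Upsilon\in C^\infty(M)$.
\end{theorem}

Here \defn{natural} means given by a universal linear combination of contractions of covariant derivatives of the curvature and of the inputs.

Listing the maximal admissible sets turns Theorem~\ref{main} into the three theorems of Case, Lin and Yuan.
In the next statement $\binom{k}{\alpha}:=k!/(\alpha_0!\alpha_1!\alpha_2!)$, and a quotient of Gamma functions is evaluated by adding $\varepsilon$ to each argument and letting $\varepsilon\to0$.

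\begin{corollary}
 \label{explicit}
 In the setting of Theorem~\ref{main}, let $E:=\bigl\{ i : \lambda_i\in\{1,\dotsc,k\} \bigr\}$.
 Exactly one of the following holds.
 \begin{enumerate}
  \item $\sum_{i\in E}\lambda_i\leq k$.
  The space of Ovsienko--Redou operators has dimension one, with basis
  \begin{equation*}
   \sum_{\lv\alpha\rv=k}\binom{k}{\alpha}\frac{\prod_{i}\Gamma(\lambda_i-\alpha_i)}{\prod_{i}\Gamma(\lambda_i-k)}\,\cT_\alpha .
  \end{equation*}
  \item $E=\{p,q\}$ with $p<q$ and $\lambda_p+\lambda_q>k$.
  The space has dimension two, with basis
  \begin{equation*}
   \sum_{\substack{\lv\alpha\rv=k\\ \alpha_j\geq\lambda_j}}\binom{k}{\alpha}\frac{\prod_{i}\Gamma(\lambda_i-\alpha_i)}{\Gamma(\lambda_q)\prod_{i\neq q}\Gamma(\lambda_i-k)}\,\cT_\alpha , \qquad j\in\{p,q\} .
  \end{equation*}
  \item $E=\{0,1,2\}$.
  The space has dimension three, with basis $\cD_{\{0\}},\cD_{\{1\}},\cD_{\{2\}}$.
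  If also $k\leq n/2$, then $k=n/2$ and $w_1=w_2=0$, and these operators are nonzero multiples of $\cDelta^k(\cu\cv)$, $\cv\cDelta^k\cu$ and $\cu\cDelta^k\cv$.
 \end{enumerate}
\end{corollary}

To compare with~\cite{CLY}, put $\alpha=(k-s-t,s,t)$.
The conditions $0\in E$, $1\in E$ and $2\in E$ are written there as $w_1+w_2\in\mO_k$, $w_1\in\mI_k$ and $w_2\in\mI_k$, respectively.
Since
\begin{equation*}
 \lambda_1+\lambda_2=w_1+w_2+n, \qquad \lambda_0+\lambda_1=2k-w_2, \qquad \lambda_0+\lambda_2=2k-w_1 ,
\end{equation*}
the three parts of Corollary~\ref{explicit} have, for $k\leq n/2$, the same hypotheses and bases as \cite[Theorems~1.1--1.3]{CLY}.
The corollary also gives the dimension for $k>n/2$, which is not determined there.

Case, Lin and Yuan use the commutator identity of~\cite{GJMS} to turn tangentiality into a pair of recurrences.
The coefficients of these recurrences can vanish, and this leads to eleven configurations of the weights.
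They treat five of them, the rest being similar, by locating the terms which are forced to vanish and choosing new initial terms from which to solve.
Our proof shares their first step, but we do not solve the recurrences term by term.
After $c_\alpha$ is factored out, tangentiality says that three commuting shifts agree on the coefficients.
Any two coefficients can then be compared directly, by shifting both to the componentwise minimum of their indices.
The resulting identity~\eqref{eqn:key} replaces the entire case analysis.
We also prove the linear independence of the $\cT_\alpha$ along $\mG$, which is used implicitly in~\cite{CLY} and is needed for the classification to be complete.

Several of our ingredients have precedents.
Case and Yan~\cite{CY} wrote the coefficients as a symmetric product of three Gamma functions, and reproved tangentiality, when $w_1=w_2=-\frac{n-2k}{3}$.
Case and Cieslak~\cite{CC} expressed tangentiality of tridifferential operators through weighted shifts and their commutation relations.
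From a chain complex they obtained the dimension of the solution space for generic weights and a lower bound for all weights.
Mtaouaa~\cite{Mtaouaa} rescaled weighted shifts to have entries $0$ and $1$, and used a decomposition indexed by subsets, in classifying $\mathfrak{sl}(2)$-invariant multidifferential operators.
Finally, the symmetric form of the recurrences is the coefficientwise version of the conformal Ward identities in momentum space~\cite{BMS}.
None of these results is used below.

The rest of the article has two parts.

In Section~\ref{sec:bg} we state what we need from the Fefferman--Graham construction and prove two elementary properties of the operators $\cT_\alpha$.

In Section~\ref{sec:classification} we prove Theorem~\ref{main} and Corollary~\ref{explicit}.

\section{Background}
\label{sec:bg}

A metric $g\in[g]$ identifies $\bR_+\times M$ with the cone $\mG\subset S^2T^\ast M$ by $(t,x)\mapsto t^2g_x$.
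Regard $\mG$ as the hypersurface $\{\rho=0\}$ in $\mG\times\bR$.
On a neighborhood $\cmG$ of $\mG$ which is invariant under dilations in $t$, Fefferman and Graham construct an \defn{ambient metric}
\begin{equation}
 \label{eqn:ambient}
 \cg = 2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho, \qquad g_0=g ,
\end{equation}
whose Ricci tensor vanishes along $\mG$ to an order depending on $n$.
As in~\cite{CLY}, we work with ambient metrics of this form.
Set $\tau:=\tr_{g_\rho}\partial_\rho g_\rho$.
We use two standard facts~\cite[Chapters~2 and~3]{FG}.
\begin{enumerate}
 \item[(A)] If $k\leq n/2$ or $n$ is odd, then the Taylor coefficients at $\rho=0$ of $g_\rho$ and $\tau$ of order less than $k$ are natural tensors of $g$.
 \item[(B)] For each $\widehat g\in[g]$, there is a diffeomorphism near $\mG$ which commutes with dilations, fixes $\mG$ pointwise, and pulls $\cg$ back to an ambient metric of the form~\eqref{eqn:ambient} relative to $\widehat g$.
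\end{enumerate}

The space $\cmE[w]$ consists of the smooth functions $t^w\phi(x,\rho)$.
The coordinate formula for the Laplacian of~\eqref{eqn:ambient} gives $\cDelta(t^w\phi)=t^{w-2}L_w\phi$, where
\begin{equation}
 \label{eqn:laplacian}
 L_w := -2\rho\partial_\rho^2+(2w+n-2-\rho\tau)\partial_\rho+\Delta_{g_\rho}+\frac w2\tau .
\end{equation}
Set $Q:=2\rho t^2$.
An element of $\cmE[w]$ vanishes on $\mG$ if and only if it lies in $Q\cmE[w-2]$.
The commutator identity of~\cite[Equation~(1.8)]{GJMS} reads
\begin{equation}
 \label{eqn:commutator}
 \cDelta^m(Q\cu) = Q\cDelta^m\cu+4m\Bigl(w+\frac n2-m\Bigr)\cDelta^{m-1}\cu , \qquad \cu\in\cmE[w-2] ,
\end{equation}
where the last term is absent if $m=0$.
It follows from~\eqref{eqn:laplacian} for $m=1$, and by induction in general.

Our first lemma lets us compare coefficients after restricting to $\mG$.

\begin{lemma}
 \label{independent}
 Let $n\geq2$, $m\in\bN_0$ and $w,w'\in\bR$.
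 The maps $\cu\otimes\cv\mapsto\cT_\alpha(\cu\otimes\cv)\rv_{\mG}$, $\lv\alpha\rv=m$, are linearly independent on $\cmE[w]\otimes\cmE[w']$.
\end{lemma}

\begin{proof}
 Fix $x\in M$, and let $\phi,\psi\in C^\infty(M)$ have differentials $\xi,\eta$ at $x$.
 By~\eqref{eqn:laplacian}, the value of $e^{-N(\phi+\psi)}\cT_\alpha(t^we^{N\phi}\otimes t^{w'}e^{N\psi})$ at $(1,x,0)$ is a polynomial in $N$ in which $N^{2m}$ has coefficient
 \begin{equation*}
  \bigl(\lv\xi+\eta\rv^2\bigr)^{\alpha_0}\bigl(\lv\xi\rv^2\bigr)^{\alpha_1}\bigl(\lv\eta\rv^2\bigr)^{\alpha_2} .
 \end{equation*}
 In any signature, the map $(\xi,\eta)\mapsto(\lv\xi+\eta\rv^2,\lv\xi\rv^2,\lv\eta\rv^2)$ is a submersion wherever $\xi$ and $\eta$ are linearly independent.
 Its image therefore contains a nonempty open subset of $\bR^3$, on which distinct monomials are linearly independent.
\end{proof}

Our second lemma is the usual passage from $\cmG$ to $M$ (cf.\ \cite[Section~3]{GJMS} and \cite[Section~3]{CLY}).

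\begin{lemma}
 \label{natural}
 Suppose that $k\leq n/2$ or $n$ is odd.
 If $\cD$ is an Ovsienko--Redou operator, then
 \begin{equation*}
  D^g(u\otimes v) := \cD(t^{w_1}u\otimes t^{w_2}v)\rv_{t=1,\rho=0}
 \end{equation*}
 is independent of the choice of ambient metric, is natural, and satisfies~\eqref{eqn:covariance}.
\end{lemma}

\begin{proof}
 Each term of $D^g$ involves $k$ operators of the form~\eqref{eqn:laplacian}, and each of these lowers the order of vanishing in $\rho$ by at most one.
 Changing $g_\rho$ and $\tau$ by $O(\rho^k)$ in one of them changes its output by $O(\rho^k)$.
 At most $k-1$ of them act afterwards, so the result at $\rho=0$ is unchanged.
 Thus only the Taylor coefficients in~(A) occur in $D^g$, which proves the first two claims.

 By~(B), we may compute $D^{\widehat g}$, $\widehat g=e^{2\Upsilon}g$, in the same ambient space.
 The fiber coordinate determined by $\widehat g$ equals $e^{-\Upsilon}t$ on $\mG$.
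 Since $\cD$ is tangential and takes values in $\cmE[w_1+w_2-2k]$, this gives~\eqref{eqn:covariance}.
\end{proof}

\section{Classification of tangential bidifferential operators}
\label{sec:classification}

Fix $n,k,w_1,w_2$ as in Theorem~\ref{main}, and let $e_0,e_1,e_2$ be the unit vectors in $\bN_0^3$.
For $\alpha\in\bN_0^3$, set
\begin{equation*}
 P(\alpha) := \bigl\{ i : \lambda_i\in\{1,\dotsc,\alpha_i\} \bigr\} .
\end{equation*}
This set can only grow when the entries of $\alpha$ increase, and
\begin{equation}
 \label{eqn:min}
 P\bigl(\min(\alpha,\gamma)\bigr) = P(\alpha)\cap P(\gamma) ,
\end{equation}
where the minimum is taken componentwise.
For a finitely supported function $f\colon\bN_0^3\to\bR$, define
\begin{equation*}
 \cD[f] := \sum_\alpha f(\alpha)c_\alpha\cT_\alpha , \qquad
 (B_if)(\beta) :=
 \begin{cases}
  f(\beta+e_i), & \text{if $P(\beta+e_i)=P(\beta)$}, \\
  0, & \text{otherwise}.
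 \end{cases}
\end{equation*}
Since $c_\alpha\neq0$, every linear combination of the $\cT_\alpha$ has the form $\cD[f]$.
We first derive the recurrences of~\cite[Lemma~3.1]{CLY} in this normalization.

\begin{lemma}
 \label{tangential}
 Let $f$ be supported in $\{\lv\alpha\rv=k\}$.
 Then $\cD[f]$ is tangential on $\cmE[w_1]\otimes\cmE[w_2]$ if and only if $B_0f=B_1f=B_2f$.
\end{lemma}

\begin{proof}
 Let $\cu\in\cmE[w_1-2]$, $\cv\in\cmE[w_2]$ and $\lv\alpha\rv=k$.
 Apply~\eqref{eqn:commutator} with $(m,w)=(\alpha_1,w_1)$ and then with $(m,w)=(\alpha_0,w_1+w_2-2\alpha_1-2\alpha_2)$.
 Along $\mG$, this gives
 \begin{equation*}
  \cT_\alpha(Q\cu\otimes\cv) = 4\bigl(\alpha_1(\lambda_1-\alpha_1)\cT_{\alpha-e_1}-\alpha_0(\lambda_0-\alpha_0)\cT_{\alpha-e_0}\bigr)(\cu\otimes\cv) ,
 \end{equation*}
 where a term with $\alpha_i=0$ is absent.
 Now $z\Gamma^\ast(z)=\Gamma^\ast(z+1)$ for every $z\neq0$.
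 Hence, for $\alpha_i\geq1$, the number $\alpha_i(\lambda_i-\alpha_i)c_\alpha$ equals $c_{\alpha-e_i}$ if $\lambda_i\neq\alpha_i$, and vanishes otherwise.
 The condition $\lambda_i\neq\alpha_i$ is equivalent to $P(\alpha)=P(\alpha-e_i)$.
 Summing over $\alpha$ therefore yields
 \begin{equation*}
  \cD[f](Q\cu\otimes\cv) = 4\cD[B_1f-B_0f](\cu\otimes\cv) \qquad\text{along $\mG$}.
 \end{equation*}
 By Lemma~\ref{independent}, tangentiality in the first input is equivalent to $B_1f=B_0f$.
 Exchanging the indices $1$ and $2$ gives the condition for the second input.
\end{proof}

The classification now follows from the commutativity of the $B_i$.

\begin{proof}[Proof of Theorem~\ref{main}]
 A set is admissible if and only if it is contained in $P(\alpha)$ for some $\alpha$ with $\lv\alpha\rv=k$.
 The maximal admissible sets are thus the maximal members of $\{P(\alpha):\lv\alpha\rv=k\}$.
 For such a set $S$, let $f_S$ be the indicator function of $\{\alpha:\lv\alpha\rv=k,\ P(\alpha)=S\}$.
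 By maximality, $\cD_S=\cD[f_S]$.
 The supports of the $f_S$ are nonempty and disjoint, so the $\cD_S$ are linearly independent by Lemma~\ref{independent}.

 If $\lv\beta\rv=k-1$ and $P(\beta)=S$, then maximality forces $P(\beta+e_i)=S$ for every $i$.
 Hence $B_if_S$ is the indicator function of $\{\beta:\lv\beta\rv=k-1,\ P(\beta)=S\}$.
 This does not depend on $i$, so $\cD_S$ is tangential by Lemma~\ref{tangential}.

 It remains to show that the $\cD_S$ span.
 Along an increasing path in $\bN_0^3$, the set $P$ is constant if and only if it agrees at the two endpoints.
 Therefore the $B_i$ commute, and $B^\mu:=B_0^{\mu_0}B_1^{\mu_1}B_2^{\mu_2}$ is given by
 \begin{equation*}
  (B^\mu f)(\beta) =
  \begin{cases}
   f(\beta+\mu), & \text{if $P(\beta+\mu)=P(\beta)$}, \\
   0, & \text{otherwise}.
  \end{cases}
 \end{equation*}
 Let $f$ be supported in $\{\lv\alpha\rv=k\}$, with $\cD[f]$ tangential.
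 Lemma~\ref{tangential} and commutativity give $B^\mu f=B_0^{\lv\mu\rv}f$ for all $\mu\in\bN_0^3$.
 Suppose that $\lv\alpha\rv=\lv\gamma\rv=k$ and $P(\alpha)\subseteq P(\gamma)$, and put $\beta:=\min(\alpha,\gamma)$.
 Then $\lv\alpha-\beta\rv=\lv\gamma-\beta\rv$, and $P(\beta)=P(\alpha)$ by~\eqref{eqn:min}.
 Consequently,
 \begin{equation}
  \label{eqn:key}
  f(\alpha) = (B^{\alpha-\beta}f)(\beta) = (B^{\gamma-\beta}f)(\beta) =
  \begin{cases}
   f(\gamma), & \text{if $P(\alpha)=P(\gamma)$}, \\
   0, & \text{if $P(\alpha)\subsetneq P(\gamma)$}.
  \end{cases}
 \end{equation}
 Thus $f(\alpha)$ depends only on $P(\alpha)$ and vanishes unless $P(\alpha)$ is maximal.
 In other words, $f$ is a linear combination of the $f_S$.

 The last assertion of the theorem is Lemma~\ref{natural}.
\end{proof}

We finish by rewriting the basis in the normalization of~\cite{CLY}.

\begin{proof}[Proof of Corollary~\ref{explicit}]
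 Every admissible set lies in $E$, and every singleton in $E$ is admissible.
 If $E=\{0,1,2\}$, then the identity $\lambda_0+\lambda_1+\lambda_2=2k+n/2$ shows that any two of the $\lambda_i$ have sum greater than $k$.
 Hence exactly one of the three conditions holds.
 In~(1) the only maximal admissible set is $E$.
 In~(2) and~(3) the maximal admissible sets are the singletons in $E$.
 If $k\leq n/2$ in~(3), then the same identity forces $\lambda_0=\lambda_1=\lambda_2=k=n/2$, so that $w_1=w_2=0$ and $\cD_{\{j\}}=c_{ke_j}\cT_{ke_j}$.

 A quotient of Gamma functions with equally many singular factors in its numerator and denominator equals the same quotient with $\Gamma^\ast$ in place of $\Gamma$.
 If the denominator has more, then the quotient vanishes.
 For $i\notin E$, the factors $\Gamma(\lambda_i-\alpha_i)$ and $\Gamma(\lambda_i-k)$ are both singular or both regular.
 For $i\in E$, the factor $\Gamma(\lambda_i-k)$ is singular, $\Gamma(\lambda_i)$ is regular, and $\Gamma(\lambda_i-\alpha_i)$ is singular exactly when $i\in P(\alpha)$.
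 Thus the terms which survive in~(1) are those with $P(\alpha)=E$.
 In~(2), every term has $P(\alpha)=\{j\}$ and survives.
 The displayed operators are therefore
 \begin{equation*}
  \frac{k!}{\prod_i\Gamma^\ast(\lambda_i-k)}\,\cD_E \qquad\text{and}\qquad \frac{k!}{\Gamma(\lambda_q)\prod_{i\neq q}\Gamma^\ast(\lambda_i-k)}\,\cD_{\{j\}} ,
 \end{equation*}
 respectively, and Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
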